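# The Jones representation is not faithful in type $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Temperley–Lieb algebra of a Coxeter graph has a basis indexed by heaps of pieces, and it carries a representation of the associated Artin group. In type $A$ this is the Jones representation of the braid group. We prove that the representation has a nontrivial kernel in the finite type $E_8$, in type $F_9$, and hence for every Coxeter graph containing one of these. The kernel elements are commutators formed from braids in the Burau kernel and from words that become trivial once two pairs of strands are joined by arcs.

2020 *Mathematics Subject Classification.* 20F36, 20C08, 20F55.

## Introduction

To each Coxeter graph $\Gamma$, Graham [12] attached a quotient $TL(\Gamma)$ of the Hecke algebra, with a basis indexed by the fully commutative elements of the Coxeter group. In the simply laced case, Green [13] described its multiplication by contracting chains in heaps of pieces. His principal examples are the graphs of type $E_n$, whose algebras have finite rank for every $n$ [9, 12, 23].

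The Artin group of $\Gamma$ maps to the units of $TL(\Gamma)$. In type $A$ this is the representation from which Jones obtained his polynomial [15], and its faithfulness is a long-standing open problem (see, for instance, [16]). The same question can be asked for any $\Gamma$. The representation is faithful for the finite types of rank two, by Lehrer and Xi [17], and for right-angled graphs, by Sentinelli [22]. A recent preprint of Bharathram, Birman and Brendle [2] gives faithfulness in type $A_3$.

In the other direction, Moody [21], Long and Paton [20] and Bigelow [3] found kernels for the Burau representation in type $A_n$, down to $n=4$. Bapat and Queffelec [1] did the same in type $\widetilde A_3$. The Burau representation is only one module for $TL(\Gamma)$, however, and to our knowledge no graph was known for which the map to the whole algebra has a kernel. We prove the following.

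**Main Theorem.** *If $\Gamma$ has a full subgraph of type $E_8$ or $F_9$, then the Jones representation of the Artin group of $\Gamma$ in $TL(\Gamma)$ is not faithful.*

In particular, faithfulness fails for an Artin group of finite type, although all these groups are linear [6, 8]. The theorem may be compared with Wajnryb's result [24] that the Artin groups of types $E_6$, $E_7$ and $E_8$ do not embed geometrically in mapping class groups. We do not settle the problem in type $A$.

The paper is arranged as follows. Section 1 contains the definitions and the facts about braids that we need. The only difficult one is Bigelow's theorem. Section 2 develops two tools: identities that remove pairs of strands (§2.1), and an action of the Artin group that detects nontrivial elements (§2.2). Type $E_8$ is treated in Section 3 (Theorem 3.2.2), and type $F_9$ in Section 4 (Theorem 4.2.3). Section 5 gives consequences and open questions.

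## 1. Artin groups and Temperley–Lieb algebras

We fix our notation in §1.1. The necessary background on type $A$ is in §1.2 and §1.3.

### 1.1 Basic definitions

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m(s,t)$. Let $W$ be its Coxeter group. Let $A=A(\Gamma)$ be its Artin group, with generators $\sigma_s$, and write $g\mapsto\bar g$ for the projection $A\to W$. Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

For $w\in W$, let $\sigma_w\in A$ be the lift of any reduced expression for $w$. For $J\subseteq S$, let $W_J$ and $A_J$ be the subgroups generated by the elements indexed by $J$. If $W_J$ is finite, we write $w_J$ for its longest element and $\Delta_J$ for the lift of $w_J$.

The group $W$ acts on its geometric representation, with simple roots $\alpha_s$ satisfying $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. We write $\Phi^+$ for the set of positive roots. If $w\alpha_s=\alpha_t$, then $\sigma_w\sigma_s=\sigma_t\sigma_w$.

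**Definition 1.1.1.** Let $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. Consider the Hecke algebra of $W$ over $\mathcal A$, with quadratic relations $(T_s+1)(T_s-v^2)=0$. The *generalized Temperley–Lieb algebra* $TL(\Gamma)$ is its quotient by the ideal generated by the sums $\sum_{w\in\langle s,t\rangle}T_w$, where $3\le m(s,t)<\infty$.

Put $e_s=v^{-1}(1+T_s)$. When all labels are at most $4$, the algebra is presented by the relations $e_s^2=\delta e_s$ and

$$
\begin{aligned}
e_se_t&=e_te_s &&\text{if } m(s,t)=2,\\
e_se_te_s&=e_s &&\text{if } m(s,t)=3,\\
e_se_te_se_t&=2e_se_t &&\text{if } m(s,t)=4.
\end{aligned}
$$

**Definition 1.1.2.** The *Jones representation* is the homomorphism $\rho:A(\Gamma)\to TL(\Gamma)^\times$ given by $\rho(\sigma_s)=-T_s=1-ve_s$.

Rescaling the generators has no effect on our results, because the kernel elements that we construct are commutators.

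The algebra $TL(\Gamma)$ is a free $\mathcal A$-module ([12, Theorem 6.2]; see also [13, Proposition 3.2.2] in the simply laced case). We may therefore extend scalars to $\mathbb Q(v)$ without changing $\ker\rho$, and we do so throughout §§1–4. In formulas involving elements of the algebra, we write $g$ for $\rho(g)$. The notation $a\doteq b$ means that $a=\pm v^nb$ for some integer $n$.

The defining relations give

$$
\sigma_se_s=-v^2e_s,\qquad \sigma_s\sigma_te_s=-v\,e_te_s\quad\text{if } m(s,t)=3. \tag{1}
$$

### 1.2 The algebras of type $A$

Let $\mathrm{Br}_n$ be the braid group on $n$ strands, and let $TL_n=TL(A_{n-1})$, with generators $e_1,\dots,e_{n-1}$. The following facts are classical [11, 15].

- The algebra $TL_n$ is semisimple. Its simple modules $V(n,j)$, for $0\le j\le n/2$, correspond to the partitions $(n-j,j)$.
- The restriction of $V(n,j)$ to $TL_{n-1}$ is $V(n-1,j)\oplus V(n-1,j-1)$, where undefined terms are omitted.
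- A product of $j$ distinct, pairwise commuting generators $e_i$ annihilates $V(n,l)$ if and only if $l<j$.

Any such product therefore generates the ideal $I(n,j)$ which is the sum of the blocks with $l\ge j$. We write $q(n,j)$ for the central idempotent generating this ideal.

The module $V(n,0)$ is trivial, and $V(n,1)$ is the reduced Burau representation. The latter has a basis $b_1,\dots,b_{n-1}$ with $e_ib_j=\langle b_i,b_j\rangle b_i$. Here $\langle b_i,b_j\rangle$ is $\delta$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or greater than $1$. Extend this pairing to a form that is linear in the second variable and Hermitian with respect to $v\mapsto v^{-1}$. The braid group preserves the form, since $\sigma_i^{-1}=1-v^{-1}e_i$.

**Lemma 1.2.1.** *Suppose that $k\in\mathrm{Br}_n$ acts trivially on $V(n,l)$ for all $l\le j$, and put $q=q(n-1,j)$. Then $k-1=q(k-1)q$ in $TL_n$.*

*Proof.* We have $k-1\in I(n,j+1)$. By the branching rule, $q$ acts as the identity on $V(n,l)$ for every $l\ge j+1$. $\square$

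### 1.3 Pure braids

Let $P_n$ be the pure braid group. Its standard generators are

$$
a_{ij}=a_{ji}=\sigma_i^{-1}\cdots\sigma_{j-2}^{-1}\,\sigma_{j-1}^2\,\sigma_{j-2}\cdots\sigma_i\qquad(i<j).
$$

Let $U_n(i)$ be the kernel of the map $P_n\to P_{n-1}$ that forgets strand $i$. This normal subgroup of $P_n$ is free on the elements $a_{ij}$ with $j\ne i$. For $n\ge3$, the centre of $P_n$ is generated by the full twist [4].

We regard $\mathrm{Br}_m$ as the subgroup of $\mathrm{Br}_n$ on the first $m$ strands, and we put $U=U_5(5)$. Thus $U$ is a free factor of $U_n(5)$ for all $n\ge5$. We shall use the fact that, in a free product, the centralizer of a nontrivial element of one factor lies in that factor.

**Theorem 1.3.1 (Bigelow [3]).** *The action of $\mathrm{Br}_5$ on $V(5,1)$ is not faithful.* $\square$

The next statement also follows from a theorem of Long [19] on normal subgroups.

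**Corollary 1.3.2.** *Some nontrivial element of $U$ acts trivially on $V(5,1)$.*

*Proof.* Let $N$ be the kernel of the action. Setting $v=1$ gives the reflection representation of the symmetric group, so $N\subseteq P_5$.

Suppose that $N\cap U=1$. By conjugation, $N\cap U_5(i)=1$ for every $i$, so $N$ centralizes each $U_5(i)$. These subgroups generate $P_5$, so $N$ consists of powers of the full twist. The full twist acts by a scalar of infinite order. Hence $N=1$, contrary to Theorem 1.3.1. $\square$

## 2. Two tools

The results of §2.1 will show that certain elements lie in $\ker\rho$. The action constructed in §2.2 will show that these elements are nontrivial.

### 2.1 Removing pairs of strands

In terms of diagrams, multiplication by $e_i$ joins two strands by an arc, and the arc can be slid out from a braid. We give algebraic proofs of the cases that we need.

**Lemma 2.1.1.** *Let $f\in TL(\Gamma)$ and let $g_i,g_i'\in A$ for $1\le i\le r$. Suppose that each $g_i'$ commutes with $f$ and that $g_if\doteq g_i'f$. If $\omega$ is a group word in $r$ letters, each with exponent sum zero, then*

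$$
\omega(g_1,\dots,g_r)f=\omega(g_1',\dots,g_r')f.
$$

*Proof.* Write $g_if=\lambda_ifg_i'$ with $\lambda_i$ a scalar. Then $g_i^{-1}f=\lambda_i^{-1}f(g_i')^{-1}$. When $f$ is moved to the left through the word, the scalars cancel. $\square$

**Lemma 2.1.2.** *In $TL_5$ we have $\sigma_4\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3\sigma_4\,e_1=v^2\,\sigma_4\sigma_3^2\sigma_4\,e_1$.*

*Proof.* The element $e_1$ commutes with $\sigma_3$ and $\sigma_4$. By (1),

$$
\sigma_2\sigma_1\sigma_1\sigma_2e_1=-v\,\sigma_2\sigma_1e_2e_1=v^2e_1e_2e_1=v^2e_1. \qquad\square
$$

**Lemma 2.1.3.** *In $TL_8$ we have $\Delta_{\{1,\dots,7\}}\,e_1e_7\doteq\Delta_{\{3,4,5\}}\,e_1e_7$.*

*Proof.* We use the reduced factorizations

$$
\begin{aligned}
\Delta_{\{1,\dots,7\}}&=(\sigma_6\sigma_7)(\sigma_5\sigma_6)\cdots(\sigma_1\sigma_2)\,\sigma_1\,\Delta_{\{3,\dots,7\}},\\
\Delta_{\{3,\dots,7\}}&=(\sigma_4\sigma_3)(\sigma_5\sigma_4)(\sigma_6\sigma_5)(\sigma_7\sigma_6)\,\sigma_7\,\Delta_{\{3,4,5\}}.
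\end{aligned}
$$

Repeated use of (1) gives

$$
\Delta_{\{1,\dots,7\}}\,e_1\doteq e_7e_6\cdots e_1\,\Delta_{\{3,\dots,7\}},\qquad
\Delta_{\{3,\dots,7\}}\,e_7\doteq e_3e_4\cdots e_7\,\Delta_{\{3,4,5\}}.
$$

Hence

$$
\Delta_{\{1,\dots,7\}}\,e_1e_7\doteq(e_7\cdots e_3\,e_2\,e_3\cdots e_7)\,e_1\,\Delta_{\{3,4,5\}}.
$$

Five applications of the relation $e_se_te_s=e_s$ reduce the bracketed monomial to $e_7$. In the language of [13, Lemma 3.1.6], these are contractions of balanced convex chains in its heap. Finally, $e_1e_7$ commutes with $\Delta_{\{3,4,5\}}$. $\square$

### 2.2 The action attached to a reflection subgroup

For parabolic subgroups, the following construction is a form of the retraction of Godelle and Paris [10]; see also [5]. We also need it for a subgroup that is not parabolic. Topologically, it amounts to forgetting some of the reflecting hyperplanes.

Let $\Pi'\subseteq\Phi^+$. Assume either that $\Pi'$ consists of simple roots, or that $W$ is finite and the Gram matrix of $\Pi'$ is a Cartan matrix of type $A$. The reflections $s_\gamma$, for $\gamma\in\Pi'$, are then Coxeter generators of a subgroup $W'$, with root system $\Phi'=W'\Pi'$. Each coset $W'w$ contains exactly one element of

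$$
\mathcal D=\{d\in W: d^{-1}\Pi'\subseteq\Phi^+\}.
$$

Let $A'$ be the Artin group of $W'$, with generators $\sigma'_\gamma$.

Let $d\in\mathcal D$ and $s\in S$. The only positive root that $s$ makes negative is $\alpha_s$, so $ds\in\mathcal D$ unless $d\alpha_s\in\Pi'$. If $d\alpha_s\in\Phi'$, then $ds\in W'd$, and so $ds\notin\mathcal D$. There are therefore just two possibilities:

- $d\alpha_s=\gamma\in\Pi'$, and $ds=s_\gamma d$;
- $d\alpha_s\notin\Phi'$, and $ds\in\mathcal D$.

**Proposition 2.2.1.** *The formulas*

$$
(a,d)\cdot\sigma_s=
\begin{cases}
(a\sigma'_\gamma,\,d)&\text{if } d\alpha_s=\gamma\in\Pi',\\
(a,\,ds)&\text{if } d\alpha_s\notin\Phi'
\end{cases}
$$

*define a right action of $A$ on $A'\times\mathcal D$. If $w\in W$ and $dw=w'd'$, with $w'\in W'$ and $d'\in\mathcal D$, then*

$$
(a,d)\cdot\sigma_w=(a\sigma'_{w'},\,d'). \tag{2}
$$

*Proof.* In the second case, $\sigma_s$ interchanges $(a,d)$ and $(a,ds)$. It follows that each generator acts bijectively.

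Apply a reduced word $s_1\cdots s_r$ for $w$ to $(a,d)$. The result has the form $(a\sigma'_{\gamma_1}\cdots\sigma'_{\gamma_l},d')$, where $dw=s_{\gamma_1}\cdots s_{\gamma_l}d'$. If the letter $\gamma_i$ is produced at step $j$, then

$$
s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i=d\,s_1\cdots s_{j-1}\alpha_{s_j}.
$$

The roots on the right are pairwise nonproportional, because the original word is reduced. Thus the reflections $s_{\gamma_1}\cdots s_{\gamma_i}\cdots s_{\gamma_1}$ are distinct, and $s_{\gamma_1}\cdots s_{\gamma_l}$ is a reduced word for $w'$.

The result is therefore the right-hand side of (2), which depends only on $w$. In particular, the braid relations hold. $\square$

## 3. Type $E_8$

We construct an element of $\ker\rho$ in §3.1, and prove that it is nontrivial in §3.2.

Throughout this section, $\Gamma$ has vertices $0,1,\dots,7$. The vertices $1,\dots,7$ form a path, and $0$ is joined to $3$:

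$$
\begin{array}{ccccccccccccc}
1&-&2&-&3&-&4&-&5&-&6&-&7\\
&&&&|\\
&&&&0
\end{array}
$$

Put $L=\{1,2,3\}$ and $R=\{5,6,7\}$. The path $1,2,3,0$ gives a homomorphism $\mathrm{Br}_5\to A$, which we use to regard braids on five strands as elements of $A$. Its image commutes with $A_R$.

### 3.1 An element of the kernel

Identify $W_{\{1,\dots,7\}}$ with the symmetric group on eight letters. Let $w$ be the involution that interchanges $i$ and $i+4$ for $1\le i\le4$.

**Definition 3.1.1.** Let

$$
t=\sigma_0\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3\sigma_0,\qquad y=\sigma_w,\qquad g=(ty)^2(yt)^{-2}.
$$

Choose a nontrivial $k\in U$ that acts trivially on $V(5,1)$, as in Corollary 1.3.2, and put

$$
K=\big[\,[g,k],\ yky^{-1}\big].
$$

The braid $t$ takes the fifth strand once around the other four. It is a nontrivial element of $U$, and it centralizes $A_L$ and $A_R$. Conjugation by $y$ interchanges $\sigma_i$ and $\sigma_{i+4}$ for $i\in L$. Consequently, $g$ centralizes $A_L$ and $A_R$.

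**Lemma 3.1.2.** *We have $g\,e_1e_7=e_1e_7$.*

*Proof.* Let $\Delta=\Delta_{\{1,\dots,7\}}$, so that $\Delta=y\Delta_L\Delta_R$. Since $\Delta_L\Delta_R$ commutes with $t$ and $y$, we have

$$
g=(t\Delta)^2(\Delta t)^{-2}.
$$

Put $f=e_1e_7$, $t'=\sigma_0\sigma_3^2\sigma_0$ and $\Delta'=\Delta_{\{3,4,5\}}$. Both $t'$ and $\Delta'$ commute with $f$. Lemmas 2.1.2 and 2.1.3 give $tf\doteq t'f$ and $\Delta f\doteq\Delta'f$. By Lemma 2.1.1, it suffices to prove that $(t'\Delta')^2=(\Delta't')^2$ in $A$.

The vertices $0,3,4,5$ form a path of type $A_4$. Its half twist is

$$
\Theta=\Delta_{\{0,3,4,5\}}=\sigma_5\sigma_4\sigma_3\sigma_0\,\Delta'.
$$

Hence $t'\Delta'=z\Theta$, where $z=(\sigma_0\sigma_3)(\sigma_5\sigma_4)^{-1}$. Conjugation by $\Theta$ reverses the path, so $\Theta z\Theta^{-1}=z^{-1}$. It follows that $(t'\Delta')^2=\Theta^2$. This element is central in $A_{\{0,3,4,5\}}$, so it equals its conjugate $(\Delta't')^2$. $\square$

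**Remark 3.1.3.** Suppose that vertex $0$ were attached to vertex $1$ instead of vertex $3$. The graph would have type $A_8$, and the analogue of $g$ would already be trivial in the braid group. Lemma 3.1.2 says that, after multiplication by $e_1e_7$, this relation holds whichever end of $L$ is used. In type $E_8$ it does not hold in the group, as we shall see.

**Proposition 3.1.4.** *The element $K$ lies in $\ker\rho$.*

*Proof.* Let $q_L$ and $q_R$ be the images of $q(4,1)$ under the maps $TL_4\to TL(\Gamma)$ determined by $L$ and $R$. These idempotents commute with each other and with $g$, and conjugation by $y$ interchanges them.

Let $\mathcal B$ be the subalgebra generated by the $e_i$ with $i\in L\cup R$. The product $q_Lq_R$ lies in $\mathcal B\,e_1e_7\,\mathcal B$. Since $g$ centralizes $\mathcal B$, Lemma 3.1.2 implies that

$$
(g-1)q_Lq_R=0. \tag{3}
$$

Put $k'=yky^{-1}$. By Lemma 1.2.1 and conjugation by $y$,

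$$
k-1=q_L(k-1)q_L,\qquad k'-1=q_R(k'-1)q_R. \tag{4}
$$

The idempotent $q_R$ commutes with both $g$ and $k$. Equations (3) and (4) therefore give

$$
(g-1)(k-1)q_R=0=(k-1)(g-1)q_R,
$$

and so $(gk-kg)q_R=0$.

Let $h=[g,k]$. Since $h-1=(gk-kg)g^{-1}k^{-1}$, we obtain $(h-1)q_R=q_R(h-1)=0$. The second equation in (4) now shows that

$$
(h-1)(k'-1)=0=(k'-1)(h-1).
$$

Thus $\rho(h)$ and $\rho(k')$ commute. $\square$

### 3.2 Nontriviality

We apply Proposition 2.2.1 to a reflection subgroup of type $A_8$. Write $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i\le7$. Since $\alpha_0$ pairs with these roots in the same way as $-(\epsilon_1+\epsilon_2+\epsilon_3)$, the root $\gamma=w\alpha_0$ is

$$
\begin{aligned}
\gamma&=\alpha_0+(\epsilon_1-\epsilon_5)+(\epsilon_2-\epsilon_6)+(\epsilon_3-\epsilon_7)\\
&=\alpha_0+\alpha_1+2\alpha_2+3\alpha_3+3\alpha_4+2\alpha_5+\alpha_6.
\end{aligned}
$$

It is positive, and $(\gamma,\alpha_0)=-1$. Also, $(\gamma,\alpha_7)=(\alpha_0,\alpha_3)=-1$, and $\gamma$ is orthogonal to the other $\alpha_i$ with $i\in L\cup R$. Therefore

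$$
\Pi'=(\alpha_1,\ \alpha_2,\ \alpha_3,\ \alpha_0,\ \gamma,\ \alpha_7,\ \alpha_6,\ \alpha_5),
$$

in the order shown, is a simple system of type $A_8$. The involution $w$ reverses this list. In particular, both $1$ and $w$ lie in $\mathcal D$.

Use the list to identify $A'$ with $\mathrm{Br}_9$. Let $b\mapsto b^*$ be the automorphism of $\mathrm{Br}_9$ that reverses the order of its generators.

**Lemma 3.2.1.** *For $a\in\mathrm{Br}_9$ and $b\in\mathrm{Br}_5$, we have*

$$
\begin{aligned}
(a,1)\cdot y&=(a,w),&\qquad (a,w)\cdot y&=(a,1),\\
(a,1)\cdot b&=(ab,1),&\qquad (a,w)\cdot b&=(ab^*,w).
\end{aligned}
$$

*Proof.* The first line follows from (2), since $1,w\in\mathcal D$ and $w^2=1$. The second line follows from the definition of the action: $\alpha_1,\alpha_2,\alpha_3,\alpha_0$ are the first four roots in the list, and $w$ reverses the list. $\square$

**Theorem 3.2.2.** *The element $K$ is nontrivial. Thus the Jones representation of type $E_8$ is not faithful. Moreover, its kernel contains a nonabelian free group.*

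*Proof.* Let $H$ be the subgroup of $A$ generated by $U$, $yUy^{-1}$ and $y^2$. By Lemma 3.2.1, it acts on $\mathrm{Br}_9\times\{1\}$ by right multiplication, through a homomorphism $\phi:H\to\mathrm{Br}_9$ satisfying

$$
\phi(b)=b,\qquad \phi(yby^{-1})=b^*,\qquad \phi(y^2)=1\qquad(b\in U).
$$

The subgroup $U$ is generated by the $a_{i5}$ with $i<5$. The subgroup $U^*$ consists of the pure braids on strands $5,\dots,9$ that become trivial when strand $5$ is forgotten, so it is generated by the $a_{5j}$ with $j>5$. Hence the image of $\phi$ is the free group $U_9(5)$, which is the free product of $U$ and $U^*$.

We can write

$$
g=t\,(yty^{-1})\,y^2\,t^{-1}\,y^{-2}\,(yt^{-1}y^{-1}).
$$

Thus $g$ and $K$ lie in $H$, with $\phi(g)=[t,t^*]$ and

$$
\phi(K)=[h_0,k^*],\qquad\text{where } h_0=\big[[t,t^*],k\big].
$$

The element $[t,t^*]$ does not lie in $U$, so it does not commute with $k$. Hence $h_0\ne1$. The retraction onto $U^*$ that kills $U$ also kills $h_0$, so $h_0\notin U^*$. Therefore $h_0$ does not commute with $k^*$, and $\phi(K)\ne1$.

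By Proposition 3.1.4, $\phi(H\cap\ker\rho)$ is a nontrivial normal subgroup of a free group of rank $8$. It therefore contains a free subgroup of rank $2$, and this lifts to $\ker\rho$. $\square$

## 4. Type $F_9$

The argument in type $F_9$ uses a single group of seven strands in place of two groups of four. It requires a braid that acts trivially on three simple modules, which we construct in §4.1. The kernel element is given in §4.2.

### 4.1 A braid on eight strands

The cancellation in the next proof is modelled on Bigelow's example on six strands [3, §3]. In that example, two of the punctures travel together, and we replace them by four.

**Proposition 4.1.1.** *Some nontrivial element of $U_8(8)$ acts trivially on $V(8,0)$, $V(8,1)$ and $V(8,2)$.*

*Proof.* For $m\in\{2,4\}$, define the following elements of $\mathrm{Br}_{m+4}$:

$$
\begin{aligned}
\tau_m&=\sigma_m\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_m, &\qquad u_m&=\sigma_{m+1}^{-4}\,\sigma_{m+3}^{4}\,\tau_m\,\sigma_{m+1}\sigma_{m+2},\\
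\beta_m&=u_m\sigma_{m+3}u_m^{-1}, &\qquad h_m&=[\sigma_{m+2}^2,\beta_m^2].
\end{aligned}
$$

*Step 1: $h_2$ acts trivially on $V(6,1)$, but $h_4\ne1$.*

On $V(m+4,1)$, the element $\beta_m$ acts by $z\mapsto z-v\langle\xi,z\rangle\xi$, where $\xi=u_mb_{m+3}$. Induction using $\tau_j=\sigma_j\tau_{j-1}\sigma_j$ shows that

$$
\tau_mb_{m+1}=b_{m+1}+v(v^{2m}-1)b_m+\cdots,
$$

where the dots denote terms with smaller index. The vector $\eta=\tau_m\sigma_{m+1}\sigma_{m+2}b_{m+3}$ is therefore

$$
\eta=b_{m+3}-vb_{m+2}+v^2b_{m+1}+v^3(v^{2m}-1)b_m+\cdots.
$$

This gives

$$
\langle b_{m+1},\eta\rangle=v^{2m+3},\qquad \langle b_{m+2},\eta\rangle=0,\qquad \langle b_{m+3},\eta\rangle=v^{-1}.
$$

Now $\xi=\sigma_{m+1}^{-4}\sigma_{m+3}^4\eta$, and $\sigma_i^n=1+\delta^{-1}((-v^2)^n-1)e_i$. Hence

$$
\delta\,\langle b_{m+2},\xi\rangle=(v^{-8}-1)v^{2m+3}+(v^8-1)v^{-1}=(v^8-1)(v^{-1}-v^{2m-5}).
$$

For $m=2$ this is zero, so $\sigma_4$ and $\beta_2$ commute on $V(6,1)$.

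For $m=4$, the vector $\xi$ is neither orthogonal nor proportional to $b_6$. It is therefore not an eigenvector of $\sigma_6^2$. Since $\xi$ spans the image of $\beta_4^2-1$, the operators $\sigma_6^2$ and $\beta_4^2$ do not commute.

*Step 2: if $q=q(4,1)$, then $(h_4-1)q=q(h_4-1)\in I(8,3)$.*

The braid $h_4$ centralizes $\mathrm{Br}_4$, because $\tau_4,\sigma_5,\sigma_6,\sigma_7$ do so. Let $h'$ be obtained from $h_2$ by increasing all indices by $2$. Lemmas 2.1.1 and 2.1.2 give $h_4e_1=h'e_1$.

By Step 1, $h'-1$ lies in the ideal generated by $e_3e_5$ in the subalgebra generated by $e_3,\dots,e_7$. Hence $(h_4-1)e_1\in I(8,3)$. The claim follows because $q\in TL_4\,e_1\,TL_4$.

*Step 3: conclusion.*

Choose $k_0\in U$ as in Corollary 1.3.2. By Lemma 1.2.1, we have $k_0-1=q(k_0-1)q$. Step 2 then shows that $k_0$ and $h_4$ commute modulo $I(8,3)$. Thus $k=[k_0,h_4]$ acts trivially on the three modules in the statement.

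The braid $\beta_4$ is a half twist that interchanges strands $5$ and $8$. Its square lies in $U_8(5)\cap U_8(8)$, and hence so do $h_4$ and $k$. Forgetting strand $8$ is injective on $U$ and kills $h_4\ne1$, so $h_4\notin U$. Since $U$ is a free factor of $U_8(5)$, the elements $k_0$ and $h_4$ do not commute. Thus $k\ne1$. $\square$

### 4.2 The kernel element

The graph of type $F_n$ is the path on $n$ vertices whose edge labels are $3,4,3,\dots,3$. Let $\Gamma$ have type $F_9$, with its vertices named

$$
x\;-\;0\;\overset{4}{-}\;1\;-\;2\;-\;3\;-\;4\;-\;5\;-\;6\;-\;7.
$$

The vertices $1,\dots,7$ give a homomorphism $\mathrm{Br}_8\to A$.

Let $Y_1=\sigma_0$ and $Y_{i+1}=\sigma_iY_i\sigma_i$. These are the Jucys–Murphy elements of type $B$, and they have the following standard properties.

- The $Y_i$ commute with each other.
- For $j\ge1$, the element $Y_i$ commutes with $\sigma_j$ unless $j\in\{i-1,i\}$.
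- The element $Z_i=Y_iY_{i+1}$ commutes with $\sigma_i$.
- The element $C_m=Y_1\cdots Y_m$ equals $\Delta_{\{0,\dots,m-1\}}$ and is central in $A_{\{0,\dots,m-1\}}$.

For the roots we use orthonormal vectors $\epsilon_1,\dots,\epsilon_8$, with $\alpha_0=\sqrt2\,\epsilon_1$ and $\alpha_i=\epsilon_{i+1}-\epsilon_i$. Then $(\alpha_x,\epsilon_i)=-1/\sqrt2$ for every $i$. The involution $\bar C_m$ acts as $-1$ on the span of $\epsilon_1,\dots,\epsilon_m$, and fixes its orthogonal complement.

**Lemma 4.2.1.** *We have $C_7\,e_4e_6\doteq C_3\,e_4e_6$.*

*Proof.* The listed properties give $Z_{i+1}=\sigma_i\sigma_{i+1}Z_i\sigma_{i+1}\sigma_i$. Applying (1) twice, we find

$$
Z_{i+1}e_{i+1}=v^2\,e_{i+1}Z_ie_ie_{i+1}. \tag{5}
$$

We first prove that $Z_i^2e_i\doteq e_i$. Expanding $Z_1=\sigma_0\sigma_1\sigma_0\sigma_1$ and using $e_0e_1e_0e_1=2e_0e_1$ gives

$$
Z_1e_1=v^4(1-e_1e_0)e_1.
$$

Since $Z_1$ commutes with $e_0$ and $e_1$, and $(1-e_1e_0)^2=1$, we obtain $Z_1^2e_1=v^8e_1$. The general case follows by induction, because (5) gives

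$$
Z_{i+1}^2e_{i+1}=v^4\,e_{i+1}Z_i\,(e_ie_{i+1}e_i)\,Z_ie_{i+1}=v^4\,e_{i+1}(Z_i^2e_i)e_{i+1}.
$$

Next, two applications of (5) give $Z_6e_6=v^4e_6e_5Z_4e_4e_5e_6$. Multiply on the right by $e_4$, and use the fact that $Z_4$ commutes with $e_6$. This yields

$$
Z_6e_4e_6=v^4\,e_6e_5Z_4e_4e_6=v^4\,Z_4e_4e_6.
$$

Since $C_7=C_3Z_4Z_6$, we conclude that $C_7e_4e_6=v^4C_3Z_4^2e_4e_6\doteq C_3e_4e_6$. $\square$

**Lemma 4.2.2.** *In $A$ we have $(\sigma_xC_3)^3=(C_3\sigma_x)^3$.*

*Proof.* We work in the parabolic subgroup of type $F_4$ on the vertices $x,0,1,2$. Its longest element is $-1$ and has length $24$. Let $J=\{1,2\}$.

On the plane spanned by $\alpha_1$ and $\alpha_2$, the elements $s_x$ and $\bar C_3$ act as $1$ and $-1$, respectively. On the orthogonal plane, they are the reflections in $\alpha_x$ and $\epsilon_1+\epsilon_2+\epsilon_3$. The lines spanned by these vectors meet at angle $\pi/6$. Hence

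$$
(s_x\bar C_3)^3=(\bar C_3s_x)^3=-1.
$$

Write $C_3=r\Delta_J$, where $r$ is a positive word of length $6$. The element $\Delta_J$ commutes with $r$ and $\sigma_x$. Both $(\sigma_xr)^3\Delta_J$ and $(r\sigma_x)^3\Delta_J$ are therefore positive words of length $24$ that map to the longest element. They are lifts of reduced expressions, so they are equal. Multiplying by $\Delta_J^2$ proves the lemma. $\square$

**Theorem 4.2.3.** *Let $g=(\sigma_xC_7)^3(C_7\sigma_x)^{-3}$, and let $k$ be as in Proposition 4.1.1. Then $[g,k]$ is a nontrivial element of $\ker\rho$. Thus the Jones representation of type $F_9$ is not faithful.*

*Proof.* The element $g$ commutes with $\sigma_1,\dots,\sigma_6$. Both $\sigma_x$ and $C_3$ commute with $e_4e_6$, so Lemmas 2.1.1, 4.2.1 and 4.2.2 give $g\,e_4e_6=e_4e_6$.

Let $q$ be the image of $q(7,2)$, which lies in the ideal of $TL_7$ generated by $e_4e_6$. Then $(g-1)q=q(g-1)=0$. On the other hand, $k-1=q(k-1)q$ by Lemma 1.2.1. Hence $\rho(g)$ and $\rho(k)$ commute.

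To prove nontriviality, we first compute $\bar g\alpha_7$. Put

$$
\beta=\alpha_x,\qquad \beta'=\bar C_7\beta=\beta+\sqrt2\,(\epsilon_1+\cdots+\epsilon_7).
$$

Then $\bar g=(s_x\bar C_7)^6=(s_\beta s_{\beta'})^3$, and

$$
(\beta,\beta')=-5,\qquad(\beta,\alpha_7)=0,\qquad(\beta',\alpha_7)=-\sqrt2.
$$

Apply the six reflections in turn to $\alpha_7$. They add multiples of $\beta'$ and $\beta$ alternately, with coefficients $\sqrt2$ times

$$
1,\ 5,\ 24,\ 115,\ 551,\ 2640.
$$

Thus $\alpha_x$ has a nonzero coefficient in $\bar g\alpha_7$. Note also that $\bar g$ fixes $\alpha_1,\dots,\alpha_6$.

Now apply Proposition 2.2.1 with $\Pi'=\{\alpha_1,\dots,\alpha_7\}$, so that $A'=\mathrm{Br}_8$. Write $\bar g=w'd$, with $w'\in W'$ and $d\in\mathcal D$. By the definition of the action, $(1,1)\cdot g$ lies in $\mathrm{Br}_8\times\{d\}$.

For $1\le i\le6$, we have $d\alpha_i\in\Phi'$, so $\sigma_i$ maps $\mathrm{Br}_8\times\{d\}$ onto itself. Since $d\alpha_7\notin\Phi'$, the element $\sigma_7^2$ fixes this set pointwise. The group $U_8(8)$ is generated by conjugates of $\sigma_7^2$ under $\mathrm{Br}_7$, so $k$ also fixes the set pointwise. Therefore $(1,1)\cdot gkg^{-1}=(1,1)$, and

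$$
(1,1)\cdot[g,k]=(k^{-1},1)\ne(1,1). \qquad\square
$$

## 5. Applications and questions

We deduce the Main Theorem and some of its consequences, and then list the cases that remain open.

### 5.1 Larger graphs

*Proof of the Main Theorem.* Let $\Gamma'$ be a full subgraph of $\Gamma$. The natural map $A(\Gamma')\to A(\Gamma)$ is injective, by van der Lek's theorem [18]. The natural map $TL(\Gamma')\to TL(\Gamma)$ is compatible with the two Jones representations. The result therefore follows from Theorems 3.2.2 and 4.2.3. $\square$

The elements that we have constructed map to $1$ in the integral form of $TL(\Gamma)$. They consequently act trivially on every $TL(\Gamma)$-module, over any commutative ring and for any invertible value of $v$.

**Corollary 5.1.1.** *The Jones representation is not faithful in type $E_n$ for $n\ge8$, or in type $F_n$ for $n\ge9$. In particular, it is not faithful in the affine type $\widetilde E_8=E_9$.* $\square$

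For $n\ge8$, the Artin group of type $E_n$ therefore has nontrivial elements that cannot be distinguished from the identity by the diagram calculus or the Markov trace of $TL(E_n)$ [7, 14].

Among trees of large diameter, only those resembling the classical Dynkin diagrams can have a faithful Jones representation.

**Corollary 5.1.2.** *Let $\Gamma$ be a simply laced tree containing a path on eight vertices. If its Jones representation is faithful, then $\Gamma$ is obtained from a path by attaching leaves only at the two vertices adjacent to its ends.*

*Proof.* Choose a longest path $p_1,\dots,p_l$, so that $l\ge8$. Suppose that a vertex $p$ outside the path is adjacent to $p_i$, where $3\le i\le l-2$. After reversing the path if necessary, we have $l-i\ge4$. Then $p$ and $p_{i-2},\dots,p_{i+4}$ span a full subgraph of type $E_8$, contrary to the Main Theorem.

By the maximality of $l$, further vertices cannot be attached to $p_1$ or $p_l$, and those attached to $p_2$ or $p_{l-1}$ are leaves. $\square$

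**Corollary 5.1.3.** *Among simply laced Coxeter graphs on $n$ labelled vertices, the proportion with faithful Jones representation tends to zero as $n\to\infty$.*

*Proof.* Fix $\lfloor n/8\rfloor$ disjoint sets of eight vertices. In a uniformly random graph, each set spans a copy of $E_8$ with probability at least $2^{-28}$, and these events are independent. $\square$

### 5.2 Concluding questions

By Remark 3.1.3, the word used in type $E_8$ becomes trivial in the braid group itself. Our construction therefore gives no kernel element in type $A$.

**Problem 5.2.1.** Decide whether the Jones representation is faithful in the remaining irreducible finite types: $A_n$ for $n\ge4$, $B_n$ for $n\ge3$, $D_n$ for $n\ge4$, $E_6$, $E_7$, $F_4$, $H_3$ and $H_4$.

The identities of §2.1 depend on the relation $e_se_te_s=e_s$, which fails in the Hecke algebra. The following question is thus also left open.

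**Question 5.2.2.** Does the Artin group of type $E_8$ embed in its Hecke algebra?
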